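\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\AlgLat}{AlgLat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On reflexivity]{On reflexivity of polynomially bounded operators and of operators that are quasisimilar to isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert space operator $T$ is reflexive if every operator preserving all invariant subspaces of $T$ is a weak limit of polynomials in $T$. It is proved that $T$ is reflexive whenever the norm and the spectral radius are equivalent on the weak*-closed algebra generated by $T$, and that every weak*-continuous functional on this algebra is then a vector functional. This covers all absolutely continuous polynomially bounded operators whose $H^\infty$-functional calculus is bounded below, and all operators whose spectrum is a $K$-spectral set. Thus the theorems of Bercovici, Chevreau, Brown--Chevreau and Conway--Dudziak hold with an arbitrary constant in place of $1$, although no dilation is available. It is also shown that a contraction quasisimilar to a unitary operator need not be reflexive. More precisely, all contractions quasisimilar to a given isometry $V$ are reflexive if and only if $V$ is a singular unitary operator or some restriction of $V$ is a unilateral shift.
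\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a separable complex Hilbert space, $\mathcal L(\HH)$ is the algebra of bounded operators on it, and $\sigma(T)$, $r(T)$ and $\Lat T$ are the spectrum, the spectral radius and the invariant subspace lattice of $T\in\mathcal L(\HH)$. Let $\mathcal A_T$ and $\mathcal W_T$ be the closures of the set of polynomials in $T$ in the weak* and the weak operator topology. Let $\AlgLat T$ consist of the operators $A$ with $\Lat T\subset\Lat A$. Then
\[
\mathcal A_T\subset\mathcal W_T\subset\AlgLat T,
\]
and $T$ is \emph{reflexive} if $\mathcal W_T=\AlgLat T$. The algebra $\mathcal A_T$ has \emph{property $(\mathbb A_1)$} if each weak*-continuous functional on it has the form $B\mapsto(Bx,y)$ with $x,y\in\HH$.

We write $\mathcal I(A,B)$ for the set of bounded transformations $X$ with $XA=BX$. The relations $A\cong B$, $A\approx B$ and $A\buildrel d\over\prec B$ mean that $\mathcal I(A,B)$ contains a transformation which is unitary, is invertible, or has dense range, respectively. A \emph{quasiaffinity} is an injective transformation with dense range. If both $\mathcal I(A,B)$ and $\mathcal I(B,A)$ contain quasiaffinities, then $A$ and $B$ are \emph{quasisimilar}, $A\sim B$. An operator which does not decrease the norm of any vector is \emph{expansive}.

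A compact set $\Sigma\supset\sigma(T)$ is a \emph{$K$-spectral set} for $T$ if $\|f(T)\|\le K\max_\Sigma|f|$ for all rational functions $f$ with poles off $\Sigma$. If the closed unit disc is an $M$-spectral set, then $T$ is \emph{polynomially bounded} with bound $M$. Such an operator is \emph{absolutely continuous (a.c.)} if its polynomial calculus extends to a weak*-continuous homomorphism $f\mapsto f(T)$ on $H^\infty$. In this case $\|f(T)\|\le M\|f\|_\infty$, the adjoint $T^*$ is a.c., and $f(T)^*=\tilde f(T^*)$, where $\tilde f(z)=\overline{f(\overline z)}$. Every polynomially bounded operator is a direct sum of an a.c. one and of one similar to a singular unitary operator. No nonzero transformation intertwines operators of these two kinds, in either direction. See \cite{K16} for these results of Mlak.

An a.c. polynomially bounded operator $T$ has a \emph{unitary asymptote} $(X,U)$, see \cite{K89}, \cite{K16}. Here $U\in\mathcal L(\mathcal K)$ is an a.c. unitary operator, $X\in\mathcal I(T,U)$, and
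\begin{equation}\label{asym}
\inf_{n\ge0}\|T^nx\|\le\|Xx\|\le M\|x\|\quad(x\in\HH),\qquad \vee_{n\ge0}U^{-n}X\HH=\mathcal K.
\end{equation}
The spectral measure of $U$ is equivalent to Lebesgue measure on a set $\omega(T)$, the \emph{residual set} of $T$. Put $\omega_*(T)=\{\overline\zeta:\zeta\in\omega(T^*)\}$.

Let $S$ denote the unilateral shift of multiplicity one. K\'erchy \cite{K07} showed that an a.c. contraction $T$ whose residual set is the whole circle has a spanning family of invariant subspaces on which it is similar to $S$. This explains why such contractions are reflexive (\cite{Ta}, \cite[Sec. IX.3]{NFBK}). Gamal' extended both the spanning theorem and reflexivity to polynomially bounded operators \cite{G1}, \cite{G2}. In \cite{G3} she obtained the spanning theorem for expansive operators quasisimilar to a shift of finite multiplicity. For contractions, however, reflexivity holds for a more general reason. Consider the condition
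\begin{equation}\label{below}
\|f(T)\|\ge\|f\|_\infty\qquad(f\in H^\infty).
\end{equation}
Passing to powers of $f$, one sees that \eqref{below} holds as soon as the calculus is bounded below. It holds if $\omega(T)$ is the whole circle, but it can also hold when $\omega(T)=\omega_*(T)=\emptyset$. If an a.c. \emph{contraction} $T$ satisfies \eqref{below}, then $\mathcal A_T$ has property $(\mathbb A_1)$ by the theorem of Bercovici \cite{B88} and Chevreau \cite{Ch}, and $T$ is reflexive by the theorem of Brown and Chevreau \cite{BC}. Conway and Dudziak \cite{CD}, extending \cite{OT}, proved that $T$ is reflexive if $\sigma(T)$ is a $1$-spectral set.

The proofs for contractions use unitary dilations. By Pisier's example \cite{Pi}, the case of constants greater than $1$ cannot be reduced to them by a similarity, and weaker conclusions were known in that case. Stampfli \cite{St} found a nontrivial invariant subspace when $\sigma(T)$ is a $K$-spectral set. Ambrozie and M\"uller \cite{AM} found one for polynomially bounded operators whose spectrum contains the unit circle. R\'ejasse \cite{Re} proved that the latter operators either are reflexive or have a nontrivial hyperinvariant subspace.

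Our main purpose is to remove the restriction on the constants. We prove that \emph{if
\begin{equation}\label{unif}
\|B\|\le K\,r(B)\qquad(B\in\mathcal A_T)
\end{equation}
for some $K$, then $\AlgLat T=\mathcal A_T$, and $\mathcal A_T$ has property $(\mathbb A_1)$} (Theorem \ref{main}). Condition \eqref{unif} holds for every a.c. polynomially bounded operator satisfying \eqref{below}. This is the central case (Theorems \ref{fact} and \ref{refl}). Condition \eqref{unif} also holds whenever $\sigma(T)$ is a $K$-spectral set.

Our second purpose is to decide what happens when the residual set is a proper part of the circle. All isometries are reflexive \cite{De}, and so are completely nonunitary contractions with finite defect indices that are quasisimilar to unitary operators \cite{Wu}. We show that \emph{a contraction quasisimilar to a unitary operator need not be reflexive}, and that the same is true of expansive operators. Such examples exist for every isometry not covered by the known positive results (Theorem \ref{example} and Corollary \ref{class}).

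The proof of the main theorem uses no dilation. It follows S.~Brown's scheme of successive approximate factorizations. It also uses Bourgain's theorem on the disc algebra as in \cite{BP}, and Apostol's resolvent growth condition \cite{Ap}, which is basic in \cite{AM} too. Two further devices replace the dilation. Outside the residual sets, an approximate factorization is produced by a smooth variational principle. On the residual sets, the factors are corrected by random vectors of mean zero. Averaging over these vectors gives reflexivity in the form of a distance estimate. This last step adapts an idea of Bercovici \cite{B98}, who worked with vanishing cross terms; for $S$ a distance estimate is due to Davidson \cite{Da}. The counterexample combines the tridiagonal idempotents of Larson and Wogen \cite{LW} (see also \cite{KLP}) with the use of conformal maps to control spectra, as in \cite{BK}.

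Sec. 2 contains pointwise estimates on the circle, and Sec. 3 the variational argument. Polynomially bounded operators are treated in Sec. 4, and condition \eqref{unif} in Sec. 5. The counterexample occupies Sec. 6.

We fix some more notation. The open unit disc is $\D$, its boundary is $\T$, and $m$ is Lebesgue measure on $\T$ with $m(\T)=1$. The spaces $L^p$ and $H^p$ refer to $m$, and $\chi(z)=z$. The indicator of a set $\sigma$ is $\one_\sigma$, and $U_\sigma$ is multiplication by $\chi$ on $L^2(\sigma,m)$. Let $\mathcal Q=L^1/H^1_0$ be the space of weak*-continuous functionals on $H^\infty$. For $h\in L^1$ and $x,y\in\HH$ define elements of $\mathcal Q$ by
\[
[h](f)=\int_\T fh\dd m,\qquad [x,y](f)=(f(T)x,y)\qquad(f\in H^\infty).
\]
Every $L\in\mathcal Q$ equals $[h]$ for some $h$ with $\|h\|_1=\|L\|$ \cite[Sec. IV.1]{Ga}. For $\lambda\in\D$ put
\begin{equation}\label{kernels}
k_\lambda(z)=\frac{(1-|\lambda|^2)^{1/2}}{1-\overline\lambda z},\qquad
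\Pi_\lambda(z)=\frac{\lambda}{z-\lambda}+\frac1{1-\overline\lambda z}
=z\,k_\lambda(z)^2\,\frac{1-\overline\lambda z}{z-\lambda}.
\end{equation}
On $\T$ the function $\Pi_\lambda=|k_\lambda|^2$ is the Poisson kernel, so $[\Pi_\lambda](f)=f(\lambda)$.

\section{General observations on polynomially bounded operators}

In Secs. 2--4, $T\in\mathcal L(\HH)$ is an a.c. polynomially bounded operator with bound $M$, and
\[
E=\T\setminus(\omega(T)\cup\omega_*(T)).
\]

\begin{theoremcite}[\cite{Bo}]\label{bourgain}
There is an absolute constant $C_0$ with the following property. For every bounded linear map $W$ from the disc algebra to a Hilbert space there is a probability measure $\nu$ on $\T$ such that $\|Wf\|\le C_0\|W\|\|f\|_{L^2(\nu)}$ for all $f$.
\end{theoremcite}

The next lemma is essentially contained in \cite{BP}.

\begin{lemma}\label{lift}
For every $x\in\HH$ there exist $Y\in\mathcal I(S,T)$ and $h\in H^2$ such that $Yh=x$ and $\|Y\|\|h\|\le C_1\|x\|$, where $C_1=\sqrt2\,C_0M$.
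\end{lemma}

\begin{proof}
Apply Theorem \ref{bourgain} to $Wf=f(T)x$, and write $\nu+m=|h|^2m+\nu_s$ with $h$ outer and $\nu_s$ singular. Then $\|h\|^2\le2$. The closure of the polynomials in $L^2(\nu+m)$ is $h^{-1}H^2\oplus L^2(\nu_s)$. The map $W$ extends to this space with norm at most $C_0M\|x\|$ and intertwines multiplication by $\chi$ with $T$. Since $T$ is a.c., the extension vanishes on $L^2(\nu_s)$. Set $Yg=W(h^{-1}g\oplus0)$.
\end{proof}

\begin{lemma}\label{radial}
Let $x\in\HH$. As $r\to1$, we have $\|k_{r\zeta}(T)x\|\to0$ for a.e. $\zeta\in\T\setminus\omega(T)$, and $\|k_{r\zeta}(T)^*x\|\to0$ for a.e. $\zeta\in\T\setminus\omega_*(T)$.
\end{lemma}

\begin{proof}
Set $D_x(\zeta)=\limsup_{r\to1}\|k_{r\zeta}(T)x\|$. If $x=Yh$ as in Lemma \ref{lift}, then $k_\lambda(T)x=Y(k_\lambda h)$, and Fatou's theorem gives $D_x\le\|Y\||h|$ a.e. Hence $\|D_x\|_2\le C_1\|x\|$ for all $x$.

If $p$ is a polynomial, then $\|(p-p(\zeta))k_{r\zeta}\|_\infty\to0$. Therefore $D_{T^np(T)x}=|p|D_x$ a.e. for every $n$. By \eqref{asym},
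\[
\int_\T|p|^2D_x^2\dd m\le C_1^2\inf_n\|T^np(T)x\|^2\le C_1^2\|p(U)Xx\|^2=C_1^2\int_\T|p|^2w\dd m,
\]
where $w\in L^1$ vanishes off $\omega(T)$ and does not depend on $p$. Each positive continuous function on $\T$ is a uniform limit of functions $|p|^2$. Thus $D_x^2\le C_1^2w$ a.e., which proves the first assertion. The second follows from $k_\lambda(T)^*=k_{\overline\lambda}(T^*)$.
\end{proof}

We set $\|(T-\lambda)^{-1}\|=\infty$ for $\lambda\in\sigma(T)$.

\begin{lemma}\label{growth}
Suppose that $T$ satisfies \eqref{below}. Then
\[
\limsup_{r\to1}\,(1-r)\|(T-r\zeta)^{-1}\|=\infty\quad\text{for a.e. }\zeta\in\T\setminus\omega(T).
\]
\end{lemma}

\begin{proof}
Assume the contrary. Then there are $n\ge2$ and a compact set $F\subset\T\setminus\omega(T)$ with $0<m(F)<1$ such that $(1-r)\|(T-r\zeta)^{-1}\|\le n$ for $\zeta\in F$ and $r_0:=1-1/n\le r<1$. Below, $C$ stands for constants depending only on $M$, $n$ and $F$. Set
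\begin{gather*}
\psi(\zeta)=1-2n\dist(\zeta,F),\qquad J=\{\zeta\in\T:\psi(\zeta)\ge r_0\},\\
G=\D\cap\{r\zeta:\zeta\in J,\ r_0\le r\le\psi(\zeta)\},\qquad
\Gamma=r_0J\cup\{\psi(\zeta)\zeta:\zeta\in J\setminus F\}.
\end{gather*}
The Neumann series gives $(1-|\lambda|)\|(T-\lambda)^{-1}\|\le2n$ on $G$. Hence
\begin{equation}\label{mob}
\|(I-\overline\lambda T)(T-\lambda)^{-1}\|=\|(1-|\lambda|^2)(T-\lambda)^{-1}-\overline\lambda\|\le4n+1\quad(\lambda\in G).
\end{equation}

Let $\Psi$ be analytic in a neighborhood of $G$ and bounded on $G$, with radial limits a.e. on $F$. The set $J$ is a finite union of arcs, and $\psi$ is Lipschitz. Apply Cauchy's theorem to $\Psi(z)/z$ on $G\cap\{|z|\le r\}$ and let $r\to1$. The sets $\{\psi\ge r\}$ decrease to $F$, so
\begin{equation}\label{cauchy}
\Bigl|\int_F\Psi\dd m\Bigr|\le C\int_\Gamma|\Psi|\,|\mathrm dz|.
\end{equation}
Since $\Gamma$ lies on two Lipschitz graphs over $\T$, the Hardy--Littlewood maximal theorem gives
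\begin{equation}\label{hl}
\int_\Gamma|g|\,|\mathrm dz|\le C\int_\T\sup_{r<1}|g(r\zeta)|\dd m(\zeta)\le C\|g\|_1\qquad(g\in H^1).
\end{equation}
Let $f$ be outer, with $|f|=1$ on $F$ and $|f|=1/2$ on $\T\setminus F$. If $\lambda=\psi(\zeta)\zeta\in\Gamma$, then the open arc of radius $(1-|\lambda|)/(2n)$ about $\zeta$ misses $F$. So the harmonic measure of $\T\setminus F$ is bounded away from zero on $\Gamma$. Thus there is $q\in[1/2,1)$ with $|f|\le q$ on $\Gamma$.

Take $Y\in\mathcal I(S,T)$ and $Z\in\mathcal I(S,T^*)$ of norm at most $1$, and set $x_0=Y1$, $y_0=Z1$. Then
\begin{equation}\label{hankel}
[x_0,y_0](g_1g_2)=(Yg_1,Z\tilde g_2)\qquad(g_1,g_2\in H^\infty).
\end{equation}
Each $g\in H^\infty$ is such a product with $\|g_1\|_2\|g_2\|_2=\|g\|_1$. Consequently, $[x_0,y_0]=[\gamma]$ with $\|\gamma\|_\infty\le1$. By \eqref{kernels}, the function
\[
\Phi(\lambda):=\int_\T\Pi_\lambda\gamma\dd m-(\Pi_\lambda(T)x_0,y_0)
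=\lambda\int_\T\frac{\gamma\dd m}{\chi-\lambda}-\lambda((T-\lambda)^{-1}x_0,y_0)
\]
is analytic on $\D\setminus\sigma(T)$. By \eqref{kernels} and \eqref{mob},
\[
|(\Pi_\lambda(T)x_0,y_0)|\le C\|k_\lambda(T)x_0\|\,\|k_\lambda(T)^*y_0\|\qquad(\lambda\in G).
\]
The two norms on the right equal $\|Yk_\lambda\|$ and $\|Zk_{\overline\lambda}\|$, so they are at most $1$. Hence $|\Phi|\le C$ on $G$. By Lemma \ref{radial}, $\Phi$ has radial limit $\gamma$ a.e. on $F$.

Apply \eqref{cauchy} to $\Psi=f^jg\Phi$, use \eqref{hl}, and recall that $|f|\le q$ on $\Gamma$ and a.e. on $\T\setminus F$. We obtain
\[
\Bigl|\int_\T f^jg\gamma\dd m\Bigr|\le Cq^j\|g\|_1\qquad(g\in H^\infty,\ j\ge1).
\]
By \eqref{hankel} and continuity, $|(f^j(T)Yh_1,Zh_2)|\le Cq^j\|h_1\|\|h_2\|$ for $h_1,h_2\in H^2$. Lemma \ref{lift}, applied to $T$ and $T^*$, now yields $\|f^j(T)\|\le Cq^j$. Since $\|f^j\|_\infty=1$, this contradicts \eqref{below}.
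\end{proof}

\begin{lemma}\label{atoms}
Suppose that $T$ satisfies \eqref{below}, and $\mathcal F\subset\HH$ is finite. Then for a.e. $\zeta\in E$ there exist $r_n\to1$ and vectors $u_n,v_n$ of norm at most $2M$ such that
\[
\|[u_n,v_n]-[\Pi_{r_n\zeta}]\|\to0,\qquad
\|[x,v_n]\|+\|[u_n,x]\|=o\bigl((1-r_n)^{1/2}\bigr)\quad(x\in\mathcal F).
\]
\end{lemma}

\begin{proof}
Let $\zeta\in E$ satisfy the conclusion of Lemma \ref{growth}, and that of Lemma \ref{radial} for all $x\in\mathcal F$. There are $\lambda_n=r_n\zeta$ with $r_n\to1$ and unit vectors $w_n$ such that
\[
\min\bigl(\|(T-\lambda_n)w_n\|,\|(T-\lambda_n)^*w_n\|\bigr)=o(1-r_n).
\]
Since $\|(f-f(\lambda_n))/(\chi-\lambda_n)\|_\infty\le2\|f\|_\infty/(1-r_n)$, we have $\|[w_n,w_n]-[\Pi_{\lambda_n}]\|\to0$. Set
\[
q_n=(1-r_n^2)^{1/2}k_{\lambda_n},\qquad u_n=q_n(T)w_n,\qquad v_n=q_n(T)^*w_n.
\]
Then $\|q_n\|_\infty\le2$, $q_n(\lambda_n)=1$, and $[u_n,v_n](f)=[w_n,w_n](fq_n^2)$. This gives the first relation. The second follows from $\|[x,v_n]\|\le M\|q_n(T)x\|$ and $\|[u_n,x]\|\le M\|q_n(T)^*x\|$.
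\end{proof}

\section{Factorization outside the residual sets}

We need the Borwein--Preiss principle. The form below is obtained from the case of exponent $2$ by the parallelogram law.

\begin{theoremcite}[{\cite[Theorem 2.6]{BoP}}]\label{bp}
Let $\Psi$ be a continuous nonnegative function on a Hilbert space, and let $\delta>0$. Then there is a point $z$ such that $\Psi(z)<\inf\Psi+\delta$ and
\[
\tfrac12\bigl(\Psi(z+a)+\Psi(z-a)\bigr)\ge\Psi(z)-\delta\|a\|^2\quad\text{for every vector }a.
\]
\end{theoremcite}

\begin{lemma}\label{outside}
Suppose that $T$ satisfies \eqref{below}, $e\in L^1$ vanishes off $E$, $\mathcal F\subset\HH$ is finite, and $\varepsilon>0$. Then there exist $u,v\in\HH$ such that $\|u\|^2+\|v\|^2<10M^2\|e\|_1+\varepsilon$ and
\[
\|[e]-[u,v]\|+\sum_{x\in\mathcal F}\bigl(\|[x,v]\|+\|[u,x]\|\bigr)<\varepsilon.
\]
\end{lemma}

\begin{proof}
Take $N>1$, and let $W=1$ on $E$ and $W=N$ on $\T\setminus E$. For $L\in\mathcal Q$ set
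\[
\|L\|_W=\min\Bigl\{\int_\T|h|W\dd m:[h]=L\Bigr\}.
\]
The minimum exists, as in the unweighted case, because $W$ is the modulus of an invertible element of $H^\infty$. Clearly, $\|L\|\le\|L\|_W\le N\|L\|$. Put $\beta=1/(10M^2)$ and define on $\HH\oplus\HH$
\[
\Psi(u,v)=\|[e]-[u,v]\|_W+\beta(\|u\|^2+\|v\|^2)+N\sum_{x\in\mathcal F}\bigl(\|[x,v]\|+\|[u,x]\|\bigr).
\]
Let $0<\delta<\beta/4$, and let $z=u\oplus v$ be given by Theorem \ref{bp}. Then
\begin{equation}\label{small}
\Psi(z)<\Psi(0)+\delta\le\|e\|_1+\delta.
\end{equation}
Let $h$ attain the minimum in $\|[e]-[u,v]\|_W$. We claim that $h=0$ a.e. on $E$.

If not, choose $\zeta\in E$ such that $b:=h(\zeta)\ne0$, $\zeta$ is a Lebesgue point of $h$ and of $|h|W$, and the conclusion of Lemma \ref{atoms} holds at $\zeta$ for $\mathcal F\cup\{u,v\}$. With $r_n,u_n,v_n$ from that lemma, set $t_n=(1-r_n)/2$, $\Pi_n=\Pi_{r_n\zeta}$, and
\[
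u_n'=(t_n|b|)^{1/2}\frac b{|b|}u_n,\qquad v_n'=(t_n|b|)^{1/2}v_n,\qquad a_n=u_n'\oplus v_n'.
\]
Then $\|a_n\|^2\le8M^2t_n|b|$, and $[x,v_n']$, $[u_n',x]$ have norm $o(t_n)$ for $x\in\mathcal F\cup\{u,v\}$. Hence, with the same sign in both places,
\[
[e]-[u\pm u_n',v\pm v_n']=[h-t_nb\Pi_n]+o(t_n).
\]
Since $0\le t_n\Pi_n\le1$ on $\T$, convexity gives
\[
|h-t_nb\Pi_n|\le|h|+t_n\Pi_n(|h-b|-|h|).
\]
By the choice of $\zeta$, $\int\Pi_n|h-b|W\dd m\to0$ and $\int\Pi_n|h|W\dd m\to|b|$. Therefore
\[
\tfrac12\bigl(\Psi(z+a_n)+\Psi(z-a_n)\bigr)\le\Psi(z)-t_n|b|+\beta\|a_n\|^2+o(t_n).
\]
As $8M^2(\beta+\delta)<1$, this contradicts Theorem \ref{bp} for large $n$. The claim is proved.

It follows that $\|[e]-[u,v]\|_W=N\|h\|_1\ge N\|[e]-[u,v]\|$. Now \eqref{small} gives both assertions if $\delta$ is small and $N$ is large.
\end{proof}

\section{Operators for which the $H^\infty$-functional calculus is bounded below}

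\subsection{Preliminaries}
By a \emph{random pair} we mean two square integrable $\HH$-valued random variables $\xi,\eta$ on a common probability space with $\E\xi=\E\eta=0$. Fix $A\in\mathcal L(\HH)$. A triple $(L,s,c)\in\mathcal Q\times\mathbb C\times[0,\infty)$ will be called \emph{admissible} (for $T$ and $A$) if for all $x,y\in\HH$ and $\varepsilon>0$ there is a random pair such that
\begin{gather}
\E\bigl\|[x+\xi,y+\eta]-[x,y]-L\bigr\|<\varepsilon,\label{ad1}\\
\E(\|\xi\|^2+\|\eta\|^2)<c+\varepsilon,\label{ad2}\\
|\E(A\xi,\eta)-s|<\varepsilon.\label{ad3}
\end{gather}
It is essential that $s$ and $c$ do not depend on $x$ and $y$. Note that $|s|\le\|A\|c/2$.

\begin{lemma}\label{sum}
A sum of two admissible triples is admissible.
\end{lemma}

\begin{proof}
The left-hand sides of \eqref{ad1}--\eqref{ad3} are continuous in $\xi,\eta$ for the mean square norm. Passing to conditional expectations, we may therefore use pairs with finitely many values. Choose such a pair $\xi_1,\eta_1$ for the first triple and the vectors $x,y$. Conditionally on each of its values, choose a pair $\xi_2,\eta_2$ for the second triple and the vectors $x+\xi_1,y+\eta_1$. Set $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\eta_2$. The conditional means of $\xi_2,\eta_2$ are zero, so the mixed terms in \eqref{ad2} and \eqref{ad3} have mean zero. Thus \eqref{ad1}--\eqref{ad3} hold for the sum, with $2\varepsilon$ in place of $\varepsilon$.
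\end{proof}

\begin{lemma}\label{inside}
Suppose that $e\in L^1$ vanishes off $\omega(T)$, or vanishes off $\omega_*(T)$. Then $([e],s,2M^2\|e\|_1)$ is admissible for some $s\in\mathbb C$.
\end{lemma}

\begin{proof}
The second case is the first one for $T^*$, $A^*$ and $\tilde e$, with the two vectors interchanged and $s$ conjugated. So let $e$ vanish off $\omega=\omega(T)$. We identify $L^2(\omega,m)$ with a reducing subspace of $U$ on which $U$ acts as $U_\omega$.

\emph{Step 1: a semigroup.} Set $\theta_t=\exp\bigl(-t\frac{1+\chi}{1-\chi}\bigr)$ and $U_t=\theta_t(U)$ for $t\in\mathbb R$, and $T_t=\theta_t(T)$ for $t\ge0$. Then $U_t$ is a strongly continuous unitary group. The semigroup $T_t$ is strongly continuous by Lemma \ref{lift}, and $XT_t=U_tX$.

Each Taylor coefficient of the inner function $\theta_t$ tends to $0$ as $t\to+\infty$. So, for each $n$, the uniform distance from $\theta_t$ to the unit ball of $\chi^nH^\infty$ tends to $0$. Using \eqref{asym} and the density of trigonometric polynomials in $L^1$, we obtain
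\begin{equation}\label{semi}
\limsup_{t\to\infty}\|T_tu\|\le M\|Xu\|\quad(u\in\HH),\qquad
\lim_{t\to\infty}\|[\theta_t\gamma]\|=0\quad(\gamma\in L^1).
\end{equation}
By uniqueness for Fourier transforms, the functions $\theta_t$, $t\in\mathbb R$, span a weak*-dense subspace of $L^\infty$. The increasing union $\mathcal K_0=\bigcup_{t\ge0}U_{-t}X\HH$ is invariant under the group. Hence its closure reduces $U$, and $\mathcal K_0$ is dense in $\mathcal K$ by \eqref{asym}.

\emph{Step 2: the choice of $s$.} Fix a free ultrafilter on $\mathbb N$. For a bounded continuous function $F$ defined near $+\infty$, let $\Lambda_tF(t)$ be the limit along this ultrafilter of
\begin{equation}\label{mean}
\frac1{\log j}\int_j^{j^2}F(t)\frac{\mathrm dt}t.
\end{equation}
This limit does not change if $F(t)$ is replaced by $F(t+t_0)$ or by $F(kt)$, $k>0$. Define $B$ by
\[
(BU_{-t_0}Xu,h)=\Lambda_t(XAT_{t-t_0}u,U_th)\qquad(u\in\HH,\ t_0\ge0,\ h\in\mathcal K).
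\]
The right-hand side is unchanged when $t_0,u$ are replaced by $t_0+t_1,T_{t_1}u$. By \eqref{semi}, its modulus is at most $M^2\|A\|\|Xu\|\|h\|$. Thus $B$ is well defined on $\mathcal K_0$ and extends to an element of $\mathcal L(\mathcal K)$. Translation invariance of $\Lambda$ shows that $B$ commutes with all $U_t$. Therefore the compression of $B$ to $L^2(\omega,m)$ is multiplication by a bounded function $\psi$. Set $s=\int_\omega\psi e\dd m$.

\emph{Step 3: the random pair.} Fix $x,y\in\HH$. Let $a$ be the orthogonal projection of $Xx$ onto $L^2(\omega,m)$, and let $\rho=(|a|^2+|e|)^{1/2}$. The functions $e\one_{\{|a|^2\le j|e|\}}$ tend to $e$ in $L^1$, and $[e]$, $s$, $\|e\|_1$ depend continuously on $e$. So, in checking \eqref{ad1}--\eqref{ad3} for these $x,y$, we may assume that $|a|/\rho$ is bounded away from $1$ on $\{e\ne0\}$. On this set put
\[
g_k=\frac{|e|}\rho\Bigl(-\frac{\overline a}\rho\Bigr)^{k-1},\qquad
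h_k=\frac{\overline e}\rho\Bigl(-\frac{\overline a}\rho\Bigr)^{k-1},\qquad
d_k=e\Bigl(-\frac{\overline a}\rho\Bigr)^k\qquad(k\ge1),
\]
and let these functions vanish elsewhere. The norms $\|g_k\|_2$, $\|h_k\|_2$, $\|d_k\|_1$ decay geometrically, and
\begin{equation}\label{gh}
\sum_k|g_k|^2=\sum_k|h_k|^2=|e|,\qquad\sum_kg_k\overline h_k=e.
\end{equation}
For $\tau\in\T$ and $t>0$ set $w=\tau\theta_t$, $g=\sum_kw^kg_k$, and $h=\sum_kw^kh_k$. Since $|w|=1$, on $\{e\ne0\}$ we have
\[
a+g=\frac{\rho(a+\rho w)}{\rho+\overline aw},\qquad\overline h=\frac e{a+\rho w}.
\]
Hence $(a+g)\overline h=e+\sum_kw^kd_k$ a.e. By \eqref{semi},
\begin{equation}\label{prod}
\|[(a+g)\overline h]-[e]\|\to0\quad\text{as }t\to\infty,\text{ uniformly in }\tau.
\end{equation}

Let $\delta>0$. Since $\mathcal K_0$ is dense, there are $t_0\ge0$ and vectors $u_k\in\HH$, only finitely many of them nonzero, such that $g_k'=U_{-t_0}Xu_k$ satisfy $\sum_k\|g_k'-g_k\|<\delta$. For $t\ge t_0$ set
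\[
\xi=\sum_{k\ge1}\tau^kT_{kt-t_0}u_k,\qquad\eta=X^*h.
\]
Then $\|X\xi-g\|<\delta$. As $[x+\xi,\eta](f)=(f(U)X(x+\xi),h)$, it follows that
\[
\|[x+\xi,\eta]-[(a+g)\overline h]\|\le\delta\sum_k\|h_k\|_2.
\]
If $[u_k,y]=[\gamma_k]$, then $[T_tu_k,y]=[\theta_t\gamma_k]$. So \eqref{semi} gives $\|[\xi,y]\|\to0$ as $t\to\infty$, uniformly in $\tau$. Together with \eqref{prod}, this shows that
\begin{equation}\label{r1}
\limsup_{t\to\infty}\,\sup_\tau\|[x+\xi,y+\eta]-[x,y]-[e]\|\le\delta\sum_k\|h_k\|_2.
\end{equation}

Let $\E_\tau$ denote integration over $\tau$ with respect to $m$. Then $\E_\tau\xi=\E_\tau\eta=0$. By \eqref{asym}, \eqref{semi} and \eqref{gh},
\begin{equation}\label{r2}
\limsup_{t\to\infty}\E_\tau(\|\xi\|^2+\|\eta\|^2)\le M^2(\|e\|_1^{1/2}+\delta)^2+M^2\|e\|_1.
\end{equation}
Finally, $\E_\tau(A\xi,\eta)=\sum_k(XAT_{kt-t_0}u_k,U_{kt}h_k)$. By dilation invariance, the value of $\Lambda$ at this function of $t$ is $\sum_k(Bg_k',h_k)$. Since $\sum_k(Bg_k,h_k)=s$ by \eqref{gh},
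\begin{equation}\label{r3}
|\Lambda_t\E_\tau(A\xi,\eta)-s|\le\delta\|B\|\|e\|_1^{1/2}.
\end{equation}
Take $\delta$ small. Let $t$ be independent of $\tau$ and distributed on $[j,j^2]$ as in \eqref{mean}. By \eqref{r1}--\eqref{r3}, conditions \eqref{ad1}--\eqref{ad3} hold for a suitable large $j$.
\end{proof}

\begin{lemma}\label{all}
Suppose that $T$ satisfies \eqref{below}. Then for every $L\in\mathcal Q$ there is $s\in\mathbb C$ such that $(L,s,10M^2\|L\|)$ is admissible.
\end{lemma}

\begin{proof}
Write $L=[e_1]+[e_2]+[e_3]$, where $\sum_i\|e_i\|_1=\|L\|$ and $e_1,e_2,e_3$ vanish off $\omega(T)$, $\omega_*(T)$, $E$, respectively. By Lemmas \ref{sum} and \ref{inside}, it suffices to treat $e_3$. For each finite $\mathcal F\subset\HH$ and $0<\varepsilon<1$, take $u,v$ from Lemma \ref{outside} applied to $e_3$. The numbers $(Au,v)$ form a bounded net as $\mathcal F$ increases and $\varepsilon$ decreases. Let $s_3$ be a cluster point of it. The random pairs $\xi=\pm u$, $\eta=\pm v$, with one common random sign, show that $([e_3],s_3,10M^2\|e_3\|_1)$ is admissible.
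\end{proof}

\subsection{Results}
Under \eqref{below} the calculus has weak*-closed range. Thus $\mathcal A_T=\{f(T):f\in H^\infty\}$, and $\mathcal Q$ is identified with the space of weak*-continuous functionals on $\mathcal A_T$.

\begin{theorem}\label{fact}
Suppose that $T$ is an a.c. polynomially bounded operator with bound $M$ which satisfies \eqref{below}. Then for all $x,y\in\HH$ and $L\in\mathcal Q$ there exist $x',y'\in\HH$ such that
\[
[x',y']=L\quad\text{and}\quad\max(\|x'-x\|,\|y'-y\|)\le4M\|L-[x,y]\|^{1/2}.
\]
In particular, $\mathcal A_T$ has property $(\mathbb A_1)$.
\end{theorem}

\begin{proof}
Let $d=\|L-[x,y]\|>0$. Apply Lemma \ref{all} to $L-[x,y]$ with $A=0$. If $\varepsilon$ in \eqref{ad1} and \eqref{ad2} is small enough, then Markov's inequality provides a value of the random pair for which
\[
\|\xi\|^2+\|\eta\|^2\le11M^2d\quad\text{and}\quad\|L-[x+\xi,y+\eta]\|\le d/100.
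\]
Repeat this with $x+\xi,y+\eta$, and so on, stopping if the error becomes zero. The resulting vectors converge to the required $x',y'$, because $\sqrt{11}\sum_{k\ge0}10^{-k}<4$.
\end{proof}

\begin{theorem}\label{refl}
Suppose that $T$ is an a.c. polynomially bounded operator with bound $M$ which satisfies \eqref{below}. Then $\AlgLat T=\{f(T):f\in H^\infty\}$, and $T$ is reflexive. More precisely, for every $A\in\mathcal L(\HH)$,
\begin{equation}\label{distance}
\dist(A,\mathcal A_T)\le(1+10M^3)\sup_{\mathcal M\in\Lat T}\|P_{\mathcal M^\perp}A|_{\mathcal M}\|,
\end{equation}
where $P_{\mathcal M^\perp}$ is the orthogonal projection onto $\mathcal M^\perp$.
\end{theorem}

\begin{proof}
Denote the supremum by $\alpha$. If $[x,y]=0$, then $y$ is orthogonal to the invariant subspace generated by $x$, so $|(Ax,y)|\le\alpha\|x\|\|y\|$. For arbitrary $x,y$, Theorem \ref{fact} with $L=0$ therefore gives
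\begin{equation}\label{approx}
|(Ax,y)|\le\alpha\|x\|\|y\|+C\|[x,y]\|^{1/2}(\|x\|+\|y\|)+C\|[x,y]\|,
\end{equation}
where $C$ depends only on $M$ and $\|A\|$.

Let $(L,s,c)$ be admissible, and let $[x,y]=-L$. Apply \eqref{approx} to $x+\xi$ and $y+\eta$, and take expectations. By \eqref{ad1}, \eqref{ad2} and the Cauchy--Schwarz inequality, the last two terms disappear as $\varepsilon\to0$. Since $\xi$ and $\eta$ have mean zero, we obtain
\begin{equation}\label{key}
|(Ax,y)+s|\le\frac\alpha2(\|x\|^2+\|y\|^2+c).
\end{equation}

Let $\ell$ be a weak*-continuous functional of norm $1$ on $\mathcal L(\HH)$ which vanishes on $\mathcal A_T$. Write $\ell(B)=\sum_i(Bx_i,y_i)$, where $\|x_i\|=\|y_i\|$ and $\sum_i\|x_i\|^2=1$. Put $L_i=-[x_i,y_i]$; then $\sum_iL_i=0$. By Lemma \ref{all}, there are admissible triples $(L_i,s_i,c_i)$ with $c_i\le10M^3\|x_i\|^2$. By \eqref{key},
\[
\Bigl|\ell(A)+\sum_is_i\Bigr|\le(1+5M^3)\alpha.
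\]
Lemma \ref{all} also gives admissible triples $(-\sum_{i\le n}L_i,s_n',c_n')$ with $c_n'\to0$, and hence $s_n'\to0$. By Lemma \ref{sum}, the triple
\[
\Bigl(0,\ s_n'+\sum_{i\le n}s_i,\ c_n'+\sum_{i\le n}c_i\Bigr)
\]
is admissible. Apply \eqref{key} to it with $x=y=0$ and let $n\to\infty$. This gives $|\sum_is_i|\le5M^3\alpha$. Thus $|\ell(A)|\le(1+10M^3)\alpha$. Since $\mathcal A_T$ is weak*-closed, \eqref{distance} follows by duality. If $A\in\AlgLat T$, then $\alpha=0$, and so $A\in\mathcal A_T$.
\end{proof}

\section{$K$-spectral sets}

In this section condition \eqref{unif} is reduced to the case already treated. The use of Sarason's theorem for such a reduction goes back to \cite{OT}; compare \cite{St} and \cite{CD}. For a finite positive measure $\mu$ with compact support in $\mathbb C$, let $P^\infty(\mu)$ be the weak*-closure of the polynomials in $L^\infty(\mu)$.

\begin{theoremcite}[\cite{Sa}; see {\cite[Ch. VI]{Co}}]\label{sarason}
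There are an at most countable Borel partition $\{\Delta_j\}_{j\ge0}$ of $\mathbb C$ and pairwise disjoint bounded simply connected domains $\Omega_j$, $j\ge1$, such that $\mu(\Delta_0\cap\Omega_j)=0$ and
\[
P^\infty(\mu)=L^\infty(\mu|_{\Delta_0})\oplus\bigoplus_{j\ge1}P^\infty(\mu|_{\Delta_j}).
\]
For $j\ge1$, the identity map on polynomials extends to an isometric, weak*-homeomorphic algebra isomorphism of $H^\infty(\Omega_j)$ onto $P^\infty(\mu|_{\Delta_j})$.
\end{theoremcite}

We identify the last two algebras, and extend their elements by zero off $\Delta_j$.

\begin{lemma}\label{structure}
Suppose that $\Sigma$ is a $K$-spectral set for $T\in\mathcal L(\HH)$, and $T-a$ has no inverse in $\mathcal A_T$ for any $a\in\Sigma$. Then there exist a measure $\mu$ on $\Sigma$ and a weak*-continuous isomorphism $\pi$ of $P^\infty(\mu)$ onto $\mathcal A_T$, extending the polynomial calculus, such that $\|F\|_\infty\le\|\pi(F)\|\le K\|F\|_\infty$.
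\end{lemma}

\begin{proof}
For $x,y$ in a countable dense subset of $\HH$, represent the functional $f\mapsto(f(T)x,y)$ on rational functions with poles off $\Sigma$ by a measure on $\Sigma$ of norm at most $K\|x\|\|y\|$. Choose $\mu$ so that all these measures are absolutely continuous with respect to it. Let $\mathcal R$ be the weak*-closure of those rational functions in $L^\infty(\mu)$. By linearity and density we get a map of norm at most $K$ from the trace class to the predual of $\mathcal R$. Its adjoint $\pi\colon\mathcal R\to\mathcal L(\HH)$ extends the rational calculus. By weak*-continuity, $\pi$ is multiplicative and $\pi(P^\infty(\mu))\subset\mathcal A_T$.

The sets $\Delta$ such that $\one_\Delta\in\ker\pi$ are closed under countable unions. So there is a largest one, up to a null set. Restricting $\mu$ to its complement, we may assume that $\ker\pi$ contains no nonzero indicator function.

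Apply Theorem \ref{sarason} to $\mu$. It suffices to prove that $\|\pi(F)\|\ge\|F\|_\infty$ when $F$ lies in one summand. Indeed, then $\|F\|_\infty\le K\|\pi(F)\|$ on $P^\infty(\mu)$, and the constant is removed by passing to powers. The image of $P^\infty(\mu)$ is then weak*-closed, so it equals $\mathcal A_T$.

Assume that $F$ lies in the $j$th summand and $\|\pi(F)\|<c<\|F\|_\infty$. Set $\Delta=\{|F|>c\}$, so that $\mu(\Delta)>0$. We show that
\begin{equation}\label{ind}
\one_\Delta F^{-n}\in\mathcal R\qquad(n\ge0).
\end{equation}
This gives $\|\pi(\one_\Delta)\|\le Kc^{-n}\|\pi(F)\|^n\to0$, a contradiction.

For $j=0$, \eqref{ind} is clear. Let $j\ge1$, let $\varphi$ map $\Omega_j$ conformally onto $\D$, and write $F=f\circ\varphi$ with $f\in H^\infty$. Regard $\varphi$ as an element of $L^\infty(\mu|_{\Delta_j})$, and let $\nu$ be the image of $\mu|_{\Delta_j}$ under it. Multiplication by $\varphi$ is a normal contraction with a weak*-continuous $H^\infty$-calculus. Hence $\nu|_\T\ll m$, and the equality $F=f\circ\varphi$ also holds $\mu$-a.e. on $\Delta_j$.

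Set $G=\{\lambda\in\D:|f(\lambda)|>c\}$, and let $\lambda=\varphi(a)\in G$, where $a\in\Omega_j$. The function $F-f(\lambda)$ is divisible by $\chi-a$ in $P^\infty(\mu)$. This is clear in $H^\infty(\Omega_j)$, and in the other summands $\chi-a$ has uniformly bounded inverses. Since $\pi(F)-f(\lambda)$ is invertible in $\mathcal A_T$, so is $T-a$. Therefore $a\notin\Sigma$. As $(\chi-a)/(\varphi-\lambda)\in H^\infty(\Omega_j)$, we conclude that
\[
\one_{\Delta_j}(\varphi-\lambda)^{-1}\in\mathcal R\qquad(\lambda\in G).
\]
In particular, $\nu(G)=0$. So, up to a null set, $\Delta=\varphi^{-1}(J)$, where $J=\{\zeta\in\T:|f(\zeta)|>c\}$.

Let $h\in L^1(\mu)$ annihilate $\mathcal R$, and let $\tau$ be the image of $h\mu|_{\Delta_j}$ under $\varphi$. Then $\tau\ll\nu$, and
\begin{equation}\label{ann}
\int_\T\Pi_\lambda\dd\tau=-\int_{\D\setminus G}\Pi_\lambda\dd\tau\qquad(\lambda\in G).
\end{equation}
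By the Schwarz lemma and \eqref{kernels},
\[
|\Pi_\lambda(z)|\le\frac{2\|f\|_\infty}{|f(\lambda)|-c}\,|k_\lambda(z)|^2\qquad(\lambda\in G,\ z\in\D\setminus G).
\]
Furthermore,
\[
\int_\T\int_\D|k_{r\zeta}|^2\dd|\tau|\dd m(\zeta)=\int_\D\frac{1-r^2}{1-r^2|z|^2}\dd|\tau|(z)\to0\qquad(r\to1).
\]
Hence there are $r_n\to1$ such that, for a.e. $\zeta\in J$, the right-hand side of \eqref{ann} at $\lambda=r_n\zeta$ tends to $0$. The left-hand side tends a.e. to the density of $\tau|_\T$. Thus $\tau|_J=0$, and $\int_\Delta F^{-n}h\dd\mu=\int_Jf^{-n}\dd\tau=0$. This proves \eqref{ind}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $T\in\mathcal L(\HH)$, and that $\|B\|\le Kr(B)$ for some $K$ and all $B\in\mathcal A_T$. Then $\AlgLat T=\mathcal A_T$, so that $T$ is reflexive, and $\mathcal A_T$ has property $(\mathbb A_1)$. The assumption is satisfied if $\sigma(T)$ is a $K$-spectral set for $T$.
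\end{theorem}

\begin{proof}
If $\sigma(T)$ is a $K$-spectral set, then Lemma \ref{structure} applies with $\Sigma=\sigma(T)$. It gives $r(\pi(F))=\|F\|_\infty$, whence \eqref{unif}.

Now assume \eqref{unif}, and let $\Sigma$ be the spectrum of $T$ in the Banach algebra $\mathcal A_T$. If $f$ is rational with poles off $\Sigma$, then $f(T)\in\mathcal A_T$ and $\|f(T)\|\le Kr(f(T))\le K\max_\Sigma|f|$. So Lemma \ref{structure} applies again.

The bounded functions that are constant on each $\Delta_j$, $j\ge1$, form a commutative $C^*$-subalgebra of $P^\infty(\mu)$. A bounded representation of such an algebra is similar to a $*$-representation, and our assertions are invariant under similarity. So we may assume that $\pi$ is a $*$-representation on this subalgebra. Then $\HH$ is the orthogonal sum of the spaces $\HH_j=\pi(\one_{\Delta_j})\HH$, and $\mathcal N=\pi(L^\infty(\mu|_{\Delta_0}))$ is a commutative von Neumann algebra on $\HH_0$.

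For $j\ge1$ let $\varphi_j\colon\Omega_j\to\D$ be conformal, and let $R_j=\pi(\varphi_j)|_{\HH_j}$. The operators $R_j$ are a.c. polynomially bounded with a common bound $M$, and they satisfy \eqref{below}. The algebra $\mathcal A_T$ consists of all bounded sums $\oplus_{j\ge0}B_j$ with $B_0\in\mathcal N$ and $B_j\in\mathcal A_{R_j}$.

If $A\in\AlgLat T$, then $A=\oplus_jA_j$, where $A_0$ preserves the invariant subspaces of $\mathcal N$ and $A_j\in\AlgLat R_j$ for $j\ge1$. By the double commutant theorem and Theorem \ref{refl}, $A\in\mathcal A_T$.

A weak*-continuous functional on $P^\infty(\mu)$ is a sum of functionals $L_j$ on the summands, with $\sum_j\|L_j\|<\infty$. For $j\ge1$, Theorem \ref{fact} represents $L_j$ by vectors $x_j,y_j\in\HH_j$ of norm at most $4M\|L_j\|^{1/2}$. The functional $L_0$ is represented by some $x_0,y_0\in\HH_0$, because $\mathcal N$ has a separating vector. The vectors $\oplus_jx_j$ and $\oplus_jy_j$ represent the given functional.
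\end{proof}

\begin{remark}
It is not enough to assume \eqref{unif} for polynomials in $T$. Let $T$ be the orthogonal sum of a singular unitary operator with spectrum $\T$ and a nilpotent $2\times2$ Jordan block. Then $\|p(T)\|=r(p(T))$ for all polynomials $p$. But $\mathcal W_T$ splits along this sum and the Jordan block is not reflexive, so $T$ is not reflexive.
\end{remark}

\section{Quasisimilarity of a contraction to a unitary operator does not imply reflexivity}

For vectors $u,v$ we write $u\otimes v$ for the operator $x\mapsto(x,v)u$.

\begin{lemma}\label{block}
Suppose that $J\subset\T$ is an open arc, $m(J)<1$, $\sigma\subset J$ is compact, $m(\sigma)>0$, and $\delta>0$. Set $\Omega=\{|z|<1/2\}\cup\{r\zeta:0<r<1,\ \zeta\in J\}$. Then there exists a contraction $B\approx U_\sigma$ such that $\|B^{-1}\|>1/\delta$ and $\|(\lambda-B)^{-1}\|\le1/\dist(\lambda,\Omega)$ whenever $\dist(\lambda,\Omega)>0$.
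\end{lemma}

\begin{proof}
Let $\varphi$ map $\D$ conformally onto the Jordan domain $\Omega$, with $\varphi(0)=0$, and let $\tau=\varphi^{-1}(\sigma)\subset\T$. By reflection, $\varphi$ is conformal near $\tau$. Thus $m(\tau)>0$ and $\varphi(U_\tau)\cong U_\sigma$.

Let $0<\varepsilon<1$, and let $\Theta$ be outer, with $|\Theta|=\varepsilon$ on $\tau$ and $|\Theta|=1$ elsewhere. Let $W$ be the model contraction with characteristic function $\Theta$ \cite[Ch. VI]{NFBK}. That is, $W$ is the compression of $S\oplus U_\tau$ to the orthogonal complement of
\[
\{\Theta h\oplus(1-\varepsilon^2)^{1/2}h|_\tau:h\in H^2\}.
\]
As $1/\Theta\in H^\infty$, the space $\{0\}\oplus L^2(\tau,m)$ is a direct complement of the displayed space. Hence $W\approx U_\tau$. Moreover, $\|W^{-1}\|=1/|\Theta(0)|=\varepsilon^{-m(\tau)}$.

Set $B=\varphi(W)$. The resolvent estimate follows from von Neumann's inequality. Since $\|\varphi/\chi\|_\infty\le1$, we have $\|B^{-1}\|\ge\|W^{-1}\|$. It remains to take $\varepsilon$ small.
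\end{proof}

\begin{theorem}\label{example}
Suppose that $V$ is a unitary operator which is not singular and has no orthogonal summand unitarily equivalent to $U_\T$. Then there exist a contraction and an expansive operator which are quasisimilar to $V$ and are not reflexive.
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} The spectral measure of the a.c. part of $V$ is equivalent to $m|_\sigma$, where $0<m(\sigma)<1$. Take a density point $\zeta_0\ne1$ of $\sigma$. Choose open arcs $J_n$, $n\in\mathbb Z$, which tend to $\zeta_0$ as $|n|\to\infty$ and have pairwise disjoint closures not containing $\zeta_0$, together with compact sets $\sigma_n\subset\sigma\cap J_n$ of positive measure. Then $V\cong(\oplus_nU_{\sigma_n})\oplus V_1$ for some unitary $V_1$.

Set $\delta_n=4^{-|n|}$. Let $B_n\in\mathcal L(\mathcal G_n)$ be given by Lemma \ref{block} for $J_n,\sigma_n,\delta_n$. Put $\mathcal G=\oplus_n\mathcal G_n$ and $B=\oplus_nB_n$, and let $P_n$ be the orthogonal projection onto $\mathcal G_n$. Then $B\sim\oplus_nU_{\sigma_n}$. By the resolvent estimate in Lemma \ref{block},
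\[
\sigma(B)\subset\Sigma:=\{|z|\le1/2\}\cup[0,\zeta_0]\cup\bigcup_n\sigma_n.
\]
Both $\D\setminus\Sigma$ and $\mathbb C\setminus\Sigma$ are connected, and each $\sigma_n$ is open and closed in $\Sigma$.

Choose unit vectors $e_n\in\mathcal G_n$ with $\|Be_n\|\le\delta_n$ for even $n$ and $\|B^*e_n\|\le\delta_n$ for odd $n$. Set $a_{2k}=a_{2k+1}=2^{|k|}$ and
\[
N_n=a_n\,e_n\otimes e_{n+1}\quad(n\text{ even}),\qquad N_n=a_n\,e_{n+1}\otimes e_n\quad(n\text{ odd}).
\]
Then $\sum_n(\|N_nB\|+\|BN_n\|)\le\sum_na_n(\delta_n+\delta_{n+1})<\infty$. Define
\[
T_0=B+\sum_n(N_nB-BN_n),\qquad T_1=T_0\oplus V_1.
\]
On finitely supported vectors, $N=\sum_nN_n$ is a well-defined linear map which sends odd coordinates to even ones and annihilates even ones. On these vectors $N^2=0$ and $T_0=(I+N)B(I-N)$. Therefore, for a polynomial $p=p(0)+\chi q$,
\begin{equation}\label{poly}
p(T_0)-p(B)=\sum_n\bigl(N_np(B)-p(B)N_n\bigr)=\sum_n\bigl(N_nBq(B)-q(B)BN_n\bigr).
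\end{equation}
Since $\|q\|_\infty\le2\|p\|_\infty$, von Neumann's inequality for $B$ gives $\|p(T_0)\|\le C\|p\|_\infty$, with the same $C$ for matrix-valued polynomials of every size. By Paulsen's theorem \cite{Pa}, an operator with this property is similar to a contraction. So $T_1$ is similar to a contraction.

Let $D=\sum_n\delta_nP_n$. The maps $Y=(I+N)D$ and $Z=D(I-N)$ extend to bounded operators, and $T_0Y=YB$, $ZT_0=BZ$. With respect to the decomposition of $\mathcal G$ into even and odd coordinates, $Y$ and $Z$ are triangular with quasiaffinities on the diagonal. Hence they are quasiaffinities, and $T_1\sim V$. The operator $T_0$ is triangular with diagonal $B$, so $\sigma(T_0)\subset\Sigma$. Its Riesz projection $E_n$ for $\sigma_n$ satisfies $E_nY=YP_n$. Therefore $E_n=(I+N)P_n(I-N)$, that is,
\begin{equation}\label{riesz}
E_n=P_n+(-1)^{n-1}N_{n-1}-(-1)^nN_n.
\end{equation}
Set
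\[
\sigma_+=\bigcup_{n\ge1}\sigma_n,\qquad P=N_0+\sum_{n\ge1}P_n,\qquad A=P\oplus\one_{\sigma_+}(V_1).
\]

\emph{Step 2: $A\in\AlgLat T_1$.} Let $x=x'\oplus x''$ and $y=y'\oplus y''$ satisfy $(T_1^kx,y)=0$ for all $k\ge0$. We must show that $(Ax,y)=0$. Let $\nu$ be the complex spectral measure of $V_1$ for $x'',y''$. The function
\[
F(\lambda)=((\lambda-T_0)^{-1}x',y')+\int_\T\frac{\mathrm d\nu(\zeta)}{\lambda-\zeta}\qquad(\lambda\notin\T\cup\Sigma)
\]
vanishes for $|\lambda|>1$. At a.e. point of $\T\setminus\sigma$ the first term is analytic and the density of $\nu$ is zero. So the inner and outer nontangential limits of $F$ agree on a set of positive measure. By the Lusin--Privalov uniqueness theorem, $F=0$ on $\D\setminus\Sigma$ too. Thus the Cauchy integral of $\nu$ continues analytically across $\T\setminus\Sigma$, and $\nu$ is carried by $\T\cap\Sigma$. Integrating $F$ around $\sigma_n$, we obtain
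\begin{equation}\label{en}
(E_nx',y')=-\nu(\sigma_n)\qquad(n\in\mathbb Z).
\end{equation}

Set $c_n=(-1)^n(N_nx',y')$. By \eqref{riesz} and \eqref{en}, $\sum_n|c_n-c_{n-1}|<\infty$. We claim that $c=\lim_{n\to+\infty}c_n$ is zero. Since $a_{2k}=a_{2k+1}$,
\[
|c_{2k}|\,|(e_{2k+2},y')|=|c_{2k+1}|\,|(e_{2k},y')|.
\]
If $c\ne0$, then $(e_{2k},y')\ne0$ for large $k$, and the product of the numbers $|c_{2k+1}/c_{2k}|$ over large $k$ converges to a nonzero limit. This contradicts $(e_{2k},y')\to0$. Hence $c=0$. Summing \eqref{riesz} over $n\ge1$ now gives
\[
(Px',y')=\sum_{n\ge1}(E_nx',y')=-\nu(\sigma_+),
\]
which means that $(Ax,y)=0$.

\emph{Step 3: $A\notin\mathcal W_{T_1}$.} Let $\{f_n\}_{n\in\mathbb Z}$ be the standard basis of $\mathbb R^3$, repeated with period $3$. Put
\[
w_n=(w_n^1,w_n^2,w_n^3)=a_{n-1}^{-1/2}f_{n-1}+(-1)^na_n^{-1/2}f_n.
\]
Then $\sum_n\|w_n\|^2<\infty$ and $a_n(w_n,w_{n+1})=(-1)^n$. Define
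\[
x_i=\sum_{n\text{ odd}}w_n^ie_n,\qquad y_i=\sum_{n\text{ even}}w_n^ie_n,\qquad\ell(R)=\sum_{i=1}^3(Rx_i,y_i).
\]
The functional $\ell$ is continuous in the weak operator topology. It vanishes on operators preserving every $\mathcal G_n$, and $\ell(A)=\ell(N_0)=1$.

For a polynomial $p$ set $b_n=(p(B)e_n,e_n)$. The choice of $e_n$ gives $b_n\to p(0)$ as $|n|\to\infty$. For both parities of $n$,
\[
\ell\bigl(N_np(B)-p(B)N_n\bigr)=(-1)^na_n(w_n,w_{n+1})(b_{n+1}-b_n)=b_{n+1}-b_n.
\]
By \eqref{poly}, $\ell(p(T_1))=\sum_{n\in\mathbb Z}(b_{n+1}-b_n)=0$. Thus $T_1$ is not reflexive, and a contraction similar to $T_1$ is the required one.

\emph{Step 4: an expansive operator.} Since $\zeta_0\ne1$, we have $3/4\in\D\setminus\Sigma$. Set $R=(T_1-3/4)^{-1}$. If $(R^kx,y)=0$ for all $k\ge0$, then the function $F$ of Step 2 vanishes on $\D\setminus\Sigma$. By the same uniqueness argument, it vanishes for $|\lambda|>1$. Hence $A\in\AlgLat R$. By Runge's theorem applied to $T_0$, the functional $\ell$ vanishes on $\mathcal W_R$. So $R$ is not reflexive.

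Let $\varphi(z)=(4z-3)/(4-3z)$. Carry out the construction for $\varphi^{-1}(V)$, which also satisfies the assumptions, and let $T$ be the resulting contraction. Then $\varphi(T)$ is an invertible contraction quasisimilar to $V$. Its inverse is a nonconstant affine function of $(T-3/4)^{-1}$, so it is not reflexive. Consequently, $(\varphi(T)^*)^{-1}$ is expansive, quasisimilar to $V$, and not reflexive.
\end{proof}

\begin{corollary}\label{class}
For an isometry $V$ the following conditions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $V$ is a singular unitary operator, or $V|_{\mathcal M}\cong S$ for some $\mathcal M\in\Lat V$;
\item every polynomially bounded operator quasisimilar to $V$ is reflexive;
\item every contraction quasisimilar to $V$ is reflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is known. Let $T\sim V$ be polynomially bounded. If $V$ is a singular unitary operator, then $T$ has no a.c. part. So $T$ is similar to a unitary operator, and is reflexive. Otherwise $V$ has $S$ or $U_\T$ as an orthogonal summand. Then $T\buildrel d\over\prec U_\T$, and every polynomially bounded operator with this property is reflexive \cite[Theorem 2.5]{G2}. The implication (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then $V$ satisfies the assumptions of Theorem \ref{example}, so (iii) fails.
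\end{proof}

\end{document}
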